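\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{Multiplicity and symmetry of spherical Onsager vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that uniqueness fails for the mean field equation of the spherical
Onsager vortex when the mass $\alpha $ lies between $8\pi $ and $16\pi $.
There are at least three solutions if the field strength $\gamma $ is
slightly larger than the root of $\gamma \tanh \gamma =1$ and $\alpha $ is
close to $16\pi $, while there is exactly one if
$\gamma \leq \frac{\alpha }{8\pi }-1$. We also obtain two partial results,
valid for every $\gamma $, on Lin's conjecture that all solutions with
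$\alpha \leq 16\pi $ are axially symmetric. The conjecture holds for
solutions invariant under one nontrivial rotation about the axis, and no
symmetry breaking bifurcation takes place.
\end{abstract}

\maketitle

\section{Introduction\label{sec1}}

The equilibrium states of a large number of point vortices on the unit sphere,
at negative temperature, are described by the mean field equation
\begin{equation}
\Delta _{S^{2}}u+\frac{e^{\alpha u-\gamma x_{3}}}{\int_{S^{2}}e^{\alpha
u-\gamma x_{3}}d\mu }-\frac{1}{4\pi }=0\ \ \text{on }S^{2},\qquad
\int_{S^{2}}u\,d\mu =0.  \label{eqons}
\end{equation}
Here $\mu $ is the standard measure of total area $4\pi $. We call $\alpha >0$
the mass and $\gamma \geq 0$ the field strength. A solution is \emph{axially
symmetric} if it depends only on $x_{3}$. For the statistical mechanics
behind (\ref{eqons}) see \cite{CLMP,CK,K,L1}. The case $\gamma =0$ also
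governs the sharp Moser-Trudinger-Aubin inequality and the rigidity of the
Hawking mass, see \cite{CGMZ,GM,GW}.

Lin \cite{L1} proved that for $\alpha <8\pi $ and every $\gamma $ the solution
of (\ref{eqons}) is unique, and hence axially symmetric. He conjectured that
axial symmetry persists for all $\alpha \leq 16\pi $ (we leave aside the
conformally invariant case $\alpha =8\pi $, $\gamma =0$). In \cite{L2} he
verified this for $\gamma >0$ and $8\pi <\alpha \leq \alpha _{0}(\gamma )$,
with some $\alpha _{0}(\gamma )>8\pi $. Gui and Moradifam then proved the
conjecture for weak fields.

\begin{theorem}[\protect\cite{GM}]
\label{thm1.1}If $8\pi <\alpha \leq 16\pi $ and
$0\leq \gamma \leq \frac{\alpha }{8\pi }-1$, then every solution of
(\ref{eqons}) is axially symmetric.
\end{theorem}

When $\gamma =0$, this theorem and the results of \cite{GW,L1} show that the
solution is unique for $8\pi <\alpha \leq 16\pi $. For every $\gamma $, the
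Leray-Schauder degree of (\ref{eqons}) equals $-1$ on
$8\pi <\alpha <16\pi $ (see \cite{CL2,L2}), which is consistent with a
single solution. To our knowledge it has remained open whether uniqueness
holds on this interval when $\gamma >0$. Our main result is that it does not.
Let $\gamma _{\ast }=1.1996\ldots $ be the positive root of
$\gamma \tanh \gamma =1$.

\begin{theorem}
\label{thm1.2}There exists $\gamma ^{\ast }>\gamma _{\ast }$ such that the
following holds for every $\gamma \in (\gamma _{\ast },\gamma ^{\ast })$.
\begin{enumerate}
\item If $\alpha =16\pi $, then (\ref{eqons}) has at least two axially
symmetric solutions.
\item There exists $\alpha _{\gamma }\in (8\pi ,16\pi )$ such that
(\ref{eqons}) has at least three axially symmetric solutions whenever
$\alpha _{\gamma }<\alpha <16\pi $.
\end{enumerate}
\end{theorem}

On the other hand, uniqueness does hold in the whole range of Theorem
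\ref{thm1.1}.

\begin{theorem}
\label{thm1.3}If $8\pi <\alpha \leq 16\pi $ and
$0\leq \gamma \leq \frac{\alpha }{8\pi }-1$, then (\ref{eqons}) has exactly
one solution.
\end{theorem}

At $\alpha =16\pi $ the solution is therefore unique for $\gamma \leq 1$, and
uniqueness is lost before $\gamma $ reaches $1.2$.

We do not prove Lin's symmetry conjecture in full. We do prove the following
two parts of it, with no restriction on $\gamma $.

\begin{theorem}
\label{thm1.4}Let $\gamma \geq 0$, let $k\geq 2$ be an integer and let
$8\pi <\alpha \leq 8\pi k$. If a solution of (\ref{eqons}) is invariant under
the rotation by $2\pi /k$ about the $x_{3}$-axis, then it is axially
symmetric.
\end{theorem}

\begin{theorem}
\label{thm1.5}Let $\gamma \geq 0$ and $8\pi <\alpha \leq 16\pi $. Let $u$ be
an axially symmetric solution of (\ref{eqons}), and let $P$ be the
probability density proportional to $e^{\alpha u-\gamma x_{3}}$. Then every
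solution of the linearized equation
\begin{equation}
\Delta _{S^{2}}\varphi +\alpha P\left( \varphi -\int_{S^{2}}P\varphi \,d\mu
\right) =0  \label{eqlin}
\end{equation}
is axially symmetric. Consequently, the axially symmetric solutions form an
open and closed subset of the set of all solutions
$(\alpha ,\gamma ,u)\in (8\pi ,16\pi ]\times [0,\infty )\times C(S^{2})$.
\end{theorem}

Thus a counterexample to Lin's conjecture could not be fixed by any nontrivial
rotation about the axis. Nor could it be joined to an axially symmetric
solution through solutions with $8\pi <\alpha \leq 16\pi $.

For Theorem \ref{thm1.2} we shoot from the south pole, and we study the
trajectories with $\alpha =16\pi $ which form one bubble at each pole. An
exact identity expresses the mismatch at the north pole as an integral, and a
rough approximation of the trajectory then gives two terms of its expansion.
The first term is a multiple of $\cosh \gamma -\gamma \sinh \gamma $. It
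corresponds to the leading term in the sharp blow-up estimates of Chen and
Lin \cite{CL1}. The second is a global quantity of the kind studied in
\cite{CCL,EF}, and multiplicity comes from its sign at $\gamma _{\ast }$,
where the first term vanishes. Related shooting arguments can be found in
\cite{BLT,DET,L1}.

Theorem \ref{thm1.3} follows from Theorem \ref{thm1.1} and the radial form of
a monotone quantity of Gui, Hang and Moradifam \cite{GHM}. Both rest on an
upper bound for the curvature of the metric defined by $P$, and this bound
fails near the south pole when $\gamma >\frac{\alpha }{8\pi }-1$. Theorems
\ref{thm1.4} and \ref{thm1.5} do not need it. Their proofs use only the sign
changes of the logarithmic derivative of the weight.

Section \ref{sec2} contains the proofs of Theorems \ref{thm1.2} and
\ref{thm1.3}. Theorems \ref{thm1.4} and \ref{thm1.5} are proved in Section
\ref{sec3}.

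\section{The number of axially symmetric solutions\label{sec2}}

Throughout the paper we write
\begin{equation*}
\lambda =\frac{\alpha }{4\pi },\qquad a=\lambda -2>0.
\end{equation*}
We use the coordinates $x=(\sech t\cos \theta ,\sech t\sin \theta ,\tanh t)$,
in which the round metric is $\sech^{2}t\,(dt^{2}+d\theta ^{2})$, and we put
$z=x_{3}=\tanh t$. Given a solution $u$ of (\ref{eqons}), let
\begin{equation*}
U=\alpha u-\lambda \log \cosh t+\log \alpha -\log \int_{S^{2}}e^{\alpha
u-\gamma x_{3}}d\mu .
\end{equation*}
Then $U+\lambda \left\vert t\right\vert $ is bounded and
\begin{equation}
-U_{tt}-U_{\theta \theta }=\rho ,\qquad \rho =e^{U+H},\qquad
H(t)=a\log \cosh t-\gamma \tanh t.  \label{eqcyl}
\end{equation}
Let $\eta =H^{\prime }=az-\gamma (1-z^{2})$. We have
\begin{equation}
a-\eta =(1-z)(a+\gamma +\gamma z)>0,\qquad a+\eta =(1+z)(a-\gamma +\gamma z).
\label{eqeta}
\end{equation}

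In this section $U$ depends only on $t$. For $b\in \mathbb{R}$ consider the
initial value problem at the south pole,
\begin{equation}
U(t)=\lambda t+b-\int_{-\infty }^{t}(t-s)e^{U(s)+H(s)}ds.  \label{eqivp}
\end{equation}
Since $\lambda t+H(t)=2t+O(1)$ as $t\rightarrow -\infty $, the contraction
principle gives a unique solution near $-\infty $, depending continuously on
$(b,\lambda ,\gamma )$. The bound $U\leq \lambda t+b$ controls
$U^{\prime \prime }$ on bounded intervals, so the solution exists on
$\mathbb{R}$. Let
\begin{equation*}
\ell =\ell (b,\lambda ,\gamma )=-\lim_{t\rightarrow \infty }U^{\prime }(t).
\end{equation*}
Then $\int_{\mathbb{R}}\rho \,dt=\lambda +\ell $. From
$\rho ^{\prime }=(U^{\prime }+\eta )\rho $ we get
\begin{equation}
\left( \rho +\frac{1}{2}(U^{\prime })^{2}\right) ^{\prime }=\eta \rho .
\label{eqenergy}
\end{equation}

\begin{lemma}
\label{lem2.1}The function $\ell $ is continuous, $a<\ell <\lambda +2a$, and
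\begin{equation}
\ell ^{2}-\lambda ^{2}=2\int_{\mathbb{R}}\eta \rho \,dt.  \label{eqpoh}
\end{equation}
For fixed $\lambda $ and $\gamma $ the following hold.
\begin{enumerate}
\item The axially symmetric solutions of (\ref{eqons}) correspond bijectively
to the values of $b$ for which $\ell =\lambda $.
\item We have $\ell >\lambda $ for all sufficiently negative $b$.
\item If $\lambda <4$, then $\ell <\lambda $ for all sufficiently large $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $U^{\prime }\geq -a$ everywhere, then $\rho $ has a positive lower bound on
$[0,\infty )$, and so $U^{\prime }\rightarrow -\infty $, which is absurd.
Hence $U^{\prime }(T)<-a$ for some $T$. Since $U^{\prime }$ decreases and
$\eta <a$, the function $\rho $ decays exponentially for $t\geq T$, uniformly
for nearby parameters. It follows that $\ell $ is finite, larger than $a$, and
continuous. Integrating (\ref{eqenergy}) gives (\ref{eqpoh}), which can also
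be written as
\begin{equation}
(\ell -a)^{2}=(\lambda +a)^{2}-2\int_{\mathbb{R}}(a-\eta )\rho \,dt.
\label{eqpoh2}
\end{equation}
In particular $\ell <\lambda +2a$.

An axially symmetric solution of (\ref{eqons}) yields a solution of
(\ref{eqivp}) with $\ell =\lambda $. Conversely, if $\ell =\lambda $, then
$w=U+\lambda \log \cosh t$ is bounded and satisfies
$\Delta _{S^{2}}w+e^{w-\gamma x_{3}}=\lambda $ away from the poles. The
singularities are removable, and $\int_{S^{2}}e^{w-\gamma x_{3}}d\mu =\alpha $.
So $w/\alpha $ minus its mean value solves (\ref{eqons}). The two
constructions are inverse to each other, which proves (1).

Let $b\rightarrow -\infty $. The integral of $\rho $ over $\mathbb{R}$ stays
bounded, and its integral over any fixed half line $(-\infty ,T]$ tends to
$0$. Since $\eta (\infty )=a$, the integral in (\ref{eqpoh2}) tends to $0$.
Hence $\ell \rightarrow \lambda +2a$, which proves (2).

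Let $b\rightarrow \infty $, and define $T$ by
$2T=b+\gamma -a\log 2-\log 8$. For $t\leq T$ the function
$W(t)=\log \rho (t-T)$ satisfies
\begin{equation*}
W(t)=2t+\log 8+O\left( e^{2(t-T)}\right) -\int_{-\infty }^{t}(t-s)e^{W(s)}ds.
\end{equation*}
By Gronwall's inequality $W$ converges locally uniformly to
$\log (2\sech^{2}t)$, which solves the same equation without the error term.
As $\eta (-\infty )=-a$ and $\int_{\mathbb{R}}2\sech^{2}t\,dt=4$, Fatou's
lemma and (\ref{eqpoh2}) give
\begin{equation*}
\limsup_{b\rightarrow \infty }\,(\ell -a)^{2}\leq (2a+2)^{2}-16a=4(a-1)^{2}.
\end{equation*}
If $0<a<2$, the right hand side is less than $4=(\lambda -a)^{2}$. This
proves (3).
\end{proof}

The last argument gives no information when $\lambda =4$, and in that case we
need a precise expansion. Let
\begin{eqnarray*}
A(\gamma ) &=&\cosh \gamma -\gamma \sinh \gamma , \\
D(\gamma ) &=&(\gamma ^{2}-2)\cosh \gamma +2\int_{0}^{1}
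\frac{A(\gamma z)-A(\gamma )}{1-z^{2}}\,dz.
\end{eqnarray*}

\begin{proposition}
\label{prop2.1}Let $\lambda =4$, fix $\gamma \geq 0$, and write
$b=2L-2\gamma +\log 32$. Then, as $L\rightarrow \infty $,
\begin{equation}
\ell (4-\ell )=64e^{-2L}\left( 2A(\gamma )L+D(\gamma )+o(1)\right) .
\label{eqexp}
\end{equation}
\end{proposition}

\begin{proof}
Here $a=2$, so $z\eta =2-(2+\gamma z)\sech^{2}t$. We multiply
(\ref{eqenergy}) by $z$ and integrate by parts to get
\begin{equation*}
\frac{\ell ^{2}+16}{2}-\int_{\mathbb{R}}\left( \rho +\frac{1}{2}(U^{\prime
})^{2}\right) \sech^{2}t\,dt=2(4+\ell )-\int_{\mathbb{R}}(2+\gamma z)\rho
\sech^{2}t\,dt.
\end{equation*}
This is the exact identity
\begin{equation}
\ell (4-\ell )=\int_{\mathbb{R}}\left( 2(1+\gamma z)\rho -(U^{\prime
})^{2}\right) \sech^{2}t\,dt.  \label{eqid}
\end{equation}

Next we approximate $U$. Constants below may depend on $\gamma $ but not on
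$L$. Let $\delta =e^{-2L}$, $\sigma _{\pm }(t)=\delta e^{\pm (2t-\gamma )}$,
and
\begin{equation*}
V=\log \frac{32\delta }{(1+\sigma _{-})^{2}(1+\sigma _{+})^{2}},\qquad
\rho _{0}=e^{V+H}=\frac{32\delta e^{-\gamma z}\cosh ^{2}t}{(1+\sigma
_{-})^{2}(1+\sigma _{+})^{2}}.
\end{equation*}
Then
\begin{equation*}
V^{\prime }=\frac{4\sigma _{-}}{1+\sigma _{-}}-\frac{4\sigma _{+}}{1+\sigma
_{+}},\qquad -V^{\prime \prime }=\frac{8\sigma _{-}}{(1+\sigma _{-})^{2}}
+\frac{8\sigma _{+}}{(1+\sigma _{+})^{2}}.
\end{equation*}
On the half line $\pm t\geq 0$ we have
\begin{equation*}
32\delta e^{-\gamma z}\cosh ^{2}t=8\sigma _{\pm }\left( 1+O(e^{-2|t|})\right)
,\qquad \sigma _{\mp }=O(\delta e^{-2|t|}).
\end{equation*}
Hence $\rho _{0}$ and the error $R=V^{\prime \prime }+\rho _{0}$ satisfy
\begin{equation*}
\rho _{0}\leq Ce^{-2\left\vert |t|-L\right\vert },\qquad
|R|\leq C\delta \min \left\{ 1,e^{2(L-|t|)}\right\} .
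\end{equation*}
By the choice of $b$, the difference $\psi =U-V$ and its derivative decay
exponentially at $-\infty $. Therefore
\begin{equation}
\psi (t)=-\int_{-\infty }^{t}(t-s)\left( \rho _{0}(e^{\psi }-1)+R\right) ds.
\label{eqpsi}
\end{equation}
As long as $t\leq 2L$ and $|\psi |\leq 1$ on $(-\infty ,t]$, this gives
\begin{equation*}
|\psi (t)|\leq C\delta L^{2}+C\int_{-\infty }^{t}(t-s)e^{-2\left\vert
|s|-L\right\vert }|\psi (s)|\,ds.
\end{equation*}
For $t\leq 0$ put $\omega (t)=1+\max \{t+L,0\}$, so that
$t-s\leq \omega (t)(1+|s+L|)$. Gronwall's inequality for $|\psi |/\omega $,
with the integrable kernel $(1+|s+L|)^{2}e^{-2|s+L|}$, gives
$|\psi |\leq C\delta L^{3}$. For $0\leq t\leq 2L$, the part $s\leq 0$ of the
integral is then at most $C\delta L^{4}$. The same argument with $t-L$ and
$s-L$ in place of $t+L$ and $s+L$ gives $|\psi |\leq C\delta L^{5}$. So for
large $L$ the bound $|\psi |\leq 1$ persists up to $t=2L$. Differentiating
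(\ref{eqpsi}), we conclude that
\begin{equation*}
|\psi |+|\psi ^{\prime }|\leq C\delta L^{5}\quad \text{on }(-\infty ,2L].
\end{equation*}

The part $t>2L$ of the integral in (\ref{eqid}) is $O(\delta ^{2})$, because
$U^{\prime }$ and $\int \rho \,dt$ are bounded by Lemma \ref{lem2.1}. The same
holds with $V$ and $\rho _{0}$ in place of $U$ and $\rho $. Moreover
$\int \rho _{0}\sech^{2}t\,dt=O(\delta L)$, and
$\int (V^{\prime })^{2}\sech^{2}t\,dt=O(\delta )$ by (\ref{eqI2}) below. It
follows that
\begin{equation}
\ell (4-\ell )=64\delta I_{1}-I_{2}+o(\delta ),  \label{eqI}
\end{equation}
where $\phi (z)=(1+\gamma z)e^{-\gamma z}$ and
\begin{equation*}
I_{1}=\int_{\mathbb{R}}\frac{\phi (z)\,dt}{(1+\sigma _{-})^{2}(1+\sigma
_{+})^{2}},\qquad I_{2}=\int_{\mathbb{R}}(V^{\prime })^{2}\sech^{2}t\,dt.
\end{equation*}

Direct integration gives
\begin{equation*}
\int_{\pm t\geq 0}\frac{dt}{(1+\sigma _{\pm })^{2}}=L\pm \frac{\gamma }{2}
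-\frac{1}{2}+o(1),\qquad \int_{\pm t\geq 0}\frac{\sigma _{\pm }\,dt}{(1+\sigma
_{\pm })^{2}}=\frac{1}{2}+o(1).
\end{equation*}
On $\pm t\geq 0$ the function $\phi (z)-\phi (\pm 1)$ is integrable, and
$\sigma _{\mp }=O(\delta )$. Also
\begin{equation*}
\phi (z)+\phi (-z)=2A(\gamma z),\qquad \phi (1)-\phi (-1)=2(\gamma \cosh
\gamma -\sinh \gamma ).
\end{equation*}
By dominated convergence,
\begin{equation}
I_{1}=(2L-1)A(\gamma )+\gamma (\gamma \cosh \gamma -\sinh \gamma
)+2\int_{0}^{1}\frac{A(\gamma z)-A(\gamma )}{1-z^{2}}\,dz+o(1).  \label{eqI1}
\end{equation}
Finally, on $\pm t\geq 0$ we have
\begin{equation*}
V^{\prime }=\mp \frac{4\sigma _{\pm }}{1+\sigma _{\pm }}+O(\delta ),\qquad
\sigma _{\pm }\sech^{2}t=\frac{4\delta e^{\mp \gamma }}{(1+e^{-2|t|})^{2}},
\end{equation*}
and hence
\begin{equation}
I_{2}=32\delta e^{-\gamma }+32\delta e^{\gamma }+o(\delta )=64\delta \cosh
\gamma +o(\delta ).  \label{eqI2}
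\end{equation}
Substituting (\ref{eqI1}) and (\ref{eqI2}) into (\ref{eqI}) we obtain
(\ref{eqexp}).
\end{proof}

\begin{proof}[Proof of Theorem \protect\ref{thm1.2}]
We have
\begin{equation*}
A(s)=1-\sum_{j=1}^{\infty }\frac{2j-1}{(2j)!}s^{2j}.
\end{equation*}
So $A$ is positive on $[0,\gamma _{\ast })$, zero at $\gamma _{\ast }$ and
negative on $(\gamma _{\ast },\infty )$. The series also shows that
$1-A(\gamma _{\ast }z)\leq z^{2}\left( 1-A(\gamma _{\ast })\right) =z^{2}$ for
$0\leq z\leq 1$. Hence
\begin{equation*}
D(\gamma _{\ast })\geq 2-(2-\gamma _{\ast }^{2})\cosh \gamma _{\ast }>0,
\end{equation*}
where we used $1-s^{2}/2<e^{-s^{2}/2}\leq \sech s$ for $s>0$.

By Proposition \ref{prop2.1} there is $b_{1}$ with
$\ell (b_{1},4,\gamma _{\ast })<4$. By continuity there is
$\gamma ^{\ast }>\gamma _{\ast }$ such that $\ell (b_{1},4,\gamma )<4$ for all
$\gamma \in (\gamma _{\ast },\gamma ^{\ast })$. Fix such a $\gamma $. Since
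$A(\gamma )<0$, Proposition \ref{prop2.1} gives $b_{2}>b_{1}$ with
$\ell (b_{2},4,\gamma )>4$. Lemma \ref{lem2.1}(2) gives $b_{0}<b_{1}$ with
$\ell (b_{0},4,\gamma )>4$. By continuity again, there is
$\lambda _{\gamma }\in (2,4)$ such that
\begin{equation*}
\ell (b_{0},\lambda ,\gamma )>\lambda ,\qquad \ell (b_{1},\lambda ,\gamma
)<\lambda ,\qquad \ell (b_{2},\lambda ,\gamma )>\lambda
\end{equation*}
for all $\lambda \in (\lambda _{\gamma },4]$. Thus $\ell -\lambda $ has a zero
in $(b_{0},b_{1})$ and another in $(b_{1},b_{2})$. If
$\lambda _{\gamma }<\lambda <4$, it has a third zero in $(b_{2},\infty )$ by
Lemma \ref{lem2.1}(3). The theorem follows from Lemma \ref{lem2.1}(1), with
$\alpha _{\gamma }=4\pi \lambda _{\gamma }$.
\end{proof}

\begin{proof}[Proof of Theorem \protect\ref{thm1.3}]
For $\lambda <4$ a solution exists by Lemma \ref{lem2.1}. For $\lambda =4$ we
have $\gamma \leq 1<\gamma _{\ast }$, so $A(\gamma )>0$, and Proposition
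\ref{prop2.1} takes the place of Lemma \ref{lem2.1}(3).

Suppose there are two solutions. By Theorem \ref{thm1.1} they correspond to
solutions $U_{1}$, $U_{2}$ of (\ref{eqivp}) with $b_{1}>b_{2}$ and
$\ell =\lambda $. Let
\begin{equation*}
v=U_{1}-U_{2},\qquad m_{i}(t)=\int_{-\infty }^{t}\rho _{i}\,ds=\lambda
-U_{i}^{\prime }(t),\qquad q(m)=2m-\frac{m^{2}}{2}.
\end{equation*}
Then $\rho _{1}=e^{v}\rho _{2}$ and $v^{\prime }=m_{2}-m_{1}$. The assumption
on $\gamma $ says that $2\gamma \leq a$. Hence $\eta ^{\prime }>0$ and
$|\eta |<a$. By (\ref{eqpoh}),
\begin{equation*}
\int_{\mathbb{R}}\eta ^{\prime }v^{\prime }dt=\int_{\mathbb{R}}\eta (\rho
_{1}-\rho _{2})\,dt=0,
\end{equation*}
so $v^{\prime }$ vanishes somewhere. Since $v(-\infty )>0$, we have
$v^{\prime }<0$ near $-\infty $. Let $t_{1}$ be the first zero of
$v^{\prime }$.

Integrating $\rho _{2}^{\prime }=(2-m_{2}+a+\eta )\rho _{2}$ gives the radial
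form of Bol's inequality,
\begin{equation*}
\rho _{2}-q(m_{2})=\int_{-\infty }^{t}(a+\eta )\rho _{2}\,ds>0.
\end{equation*}
We now use the monotone quantity of \cite[Section 2]{GHM}. On
$(-\infty ,t_{1})$,
\begin{equation*}
\left( q(m_{1})-e^{v}q(m_{2})\right) ^{\prime }=e^{v}v^{\prime }\left( \rho
_{2}-q(m_{2})\right) <0.
\end{equation*}
This quantity vanishes at $-\infty $, and $m_{1}(t_{1})=m_{2}(t_{1})$. Hence
$(1-e^{v})q(m_{1})<0$ at $t_{1}$. On the other hand,
$(1-e^{v})\rho _{2}=v^{\prime \prime }\geq 0$ at $t_{1}$. It follows that
$q(m_{1}(t_{1}))<0$, that is,
\begin{equation*}
\int_{-\infty }^{t_{1}}\rho _{1}\,dt>4.
\end{equation*}
The same argument applies from the north pole, with $a-\eta >0$ in place of
$a+\eta >0$. Indeed $v(\infty )\neq 0$ by uniqueness for the initial value
problem there, and we may exchange the indices if necessary. So $v^{\prime }$
has a last zero $t_{2}\geq t_{1}$, and
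\begin{equation*}
\int_{t_{2}}^{\infty }\rho _{1}\,dt=\int_{t_{2}}^{\infty }\rho _{2}\,dt>4.
\end{equation*}
Thus $2\lambda =\int_{\mathbb{R}}\rho _{1}\,dt>8$, which contradicts
$\alpha \leq 16\pi $.
\end{proof}

\section{Solutions with discrete symmetry and the linearized
equation\label{sec3}}

In this section $\gamma \geq 0$ is arbitrary. As a function of $z$, $\eta $ is
convex and takes the values $\pm a$ at $z=\pm 1$. Hence there is $t_{0}$ such
that
\begin{equation}
\eta <0\ \text{ on }(-\infty ,t_{0}),\qquad \eta >0\ \text{ on }(t_{0},\infty
).  \label{eqcross}
\end{equation}

To prove Theorem \ref{thm1.4} we divide the sphere by the rotation. We then
move circles centered on the parallel $t=t_{0}$, where $H$ is smallest. This
is a version of the method of moving spheres for the prescribed curvature
equation, see \cite{B,ChL}. We carry it out with the maximum principle for
sets of small measure, as in \cite{BN}.

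\begin{proof}[Proof of Theorem \protect\ref{thm1.4}]
Let $\tau =k(t-t_{0})$ and
\begin{equation*}
\xi =(\sech\tau \cos k\theta ,\sech\tau \sin k\theta ,\tanh \tau ).
\end{equation*}
Since $U$ has period $2\pi /k$ in $\theta $, the functions
$f=U+2\log \cosh \tau $ and $K=k^{-2}e^{H}$ are smooth functions of $\xi $ on
$S^{2}$ minus the poles. By (\ref{eqcyl}),
\begin{equation}
-\Delta f+2=Ke^{f},  \label{eqnir}
\end{equation}
where $\Delta $ is the Laplacian of the round metric in $\xi $. We have
$f=(2k-\lambda )|t|+O(1)$ and $\lambda \leq 2k$, so $f$ is bounded below. By
(\ref{eqcross}), on each of the hemispheres $\pm \xi _{3}\geq 0$ the function
$K$ is a strictly increasing function of $|\xi _{3}|$.

Fix a unit vector $e$ with $e_{3}=0$. For $0<s<1$ let
$B_{s}=\{\xi \in S^{2}:\xi \cdot e>s\}$ and
\begin{equation*}
J_{s}(\xi )=\frac{1-s^{2}}{1+s^{2}-2s\,\xi \cdot e},\qquad I_{s}(\xi
)=J_{s}(\xi )\xi -\frac{J_{s}(\xi )-1}{s}\,e.
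\end{equation*}
The map $I_{s}$ is the conformal reflection of $S^{2}$ in $\partial B_{s}$,
and it multiplies lengths by $J_{s}$. On $B_{s}$ we have $J_{s}>1$ and
$(I_{s}\xi )_{3}=J_{s}\xi _{3}$. Hence $K\circ I_{s}\geq K$ there, with strict
inequality when $\xi _{3}\neq 0$. The poles do not belong to
$\overline{B_{s}}$. Let $Z_{s}\subset B_{s}$ consist of their two images under
$I_{s}$, and define on $\overline{B_{s}}\setminus Z_{s}$
\begin{equation*}
f_{s}=f\circ I_{s}+2\log J_{s},\qquad w_{s}=f_{s}-f.
\end{equation*}
Then $w_{s}$ is bounded below and vanishes on $\partial B_{s}$. By conformal
invariance $f_{s}$ solves (\ref{eqnir}) with $K\circ I_{s}$ in place of $K$.
Therefore
\begin{equation}
-\Delta w_{s}=(K\circ I_{s}-K)e^{f_{s}}+Ke^{f}(e^{w_{s}}-1)\geq Ke^{f}w_{s}.
\label{eqws}
\end{equation}

Let $\Lambda _{s}$ be the maximum of $Ke^{f}$ on $\overline{B_{s}}$. Let
$C_{0}$ be a constant such that
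\begin{equation*}
\int h^{2}d\mu \leq C_{0}\,\mu (\{h\neq 0\})\int |\nabla h|^{2}d\mu
\end{equation*}
for all $h$ in $H_{0}^{1}$ of a hemisphere. We claim that
\begin{equation}
C_{0}\Lambda _{s}\,\mu (\{w_{s}<0\})<1\quad \text{implies}\quad w_{s}\geq 0.
\label{eqsmall}
\end{equation}
Indeed, let $h=\max \{-w_{s},0\}$. Choose Lipschitz functions
$0\leq \zeta _{j}\leq 1$ which vanish near $Z_{s}$, tend to $1$ almost
everywhere, and satisfy $\int |\nabla \zeta _{j}|^{2}d\mu \rightarrow 0$.
Testing (\ref{eqws}) with $\zeta _{j}^{2}h$ gives
\begin{equation*}
\int_{B_{s}}|\nabla (\zeta _{j}h)|^{2}d\mu \leq \Lambda _{s}\int_{B_{s}}(\zeta
_{j}h)^{2}d\mu +\int_{B_{s}}h^{2}|\nabla \zeta _{j}|^{2}d\mu .
\end{equation*}
The last term tends to $0$ because $h$ is bounded. This proves
(\ref{eqsmall}).

By (\ref{eqsmall}), $w_{s}\geq 0$ when $s$ is close to $1$. Let $(s_{0},1)$ be
the largest interval on which this holds, and suppose $s_{0}>0$. By continuity
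$w_{s_{0}}\geq 0$. By (\ref{eqws}), $w_{s_{0}}$ is superharmonic and not
identically zero, so it is positive on the connected set
$B_{s_{0}}\setminus Z_{s_{0}}$. As $s\rightarrow s_{0}$, $w_{s}$ converges to
$w_{s_{0}}$ uniformly on compact subsets of this set. Hence
$\mu (\{w_{s}<0\})\rightarrow 0$, while $\Lambda _{s}$ stays bounded. Then
(\ref{eqsmall}) gives $w_{s}\geq 0$ for all $s$ near $s_{0}$, a contradiction.

Thus $s_{0}=0$. Letting $s\rightarrow 0$ we obtain
\begin{equation*}
f\left( \xi -2(\xi \cdot e)e\right) \geq f(\xi )\quad \text{whenever }\xi
\cdot e>0.
\end{equation*}
Replacing $e$ by $-e$ gives the opposite inequality. So $f$ is invariant under
the reflection in every plane containing the axis, and $U$ does not depend on
$\theta $.
\end{proof}

\begin{proof}[Proof of Theorem \protect\ref{thm1.5}]
Let $n\geq 1$, and let $y(t)$ be the coefficient of $\cos n\theta $ or
$\sin n\theta $ in a solution of (\ref{eqlin}). Then
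\begin{equation*}
\mathcal{L}y:=y^{\prime \prime }-n^{2}y+\rho y=0,\qquad
|y|+|y^{\prime }|=O(e^{-|t|}).
\end{equation*}
We must show that $y=0$. Note that $\rho $ is comparable to $e^{-2|t|}$, and
\begin{equation}
\lambda -U^{\prime }=\int_{-\infty }^{t}\rho \,ds,\qquad \lambda +U^{\prime
}=\int_{t}^{\infty }\rho \,ds.  \label{eqtails}
\end{equation}
For $c\in \mathbb{R}$ let
\begin{equation*}
\chi _{c}^{\pm }=e^{\pm nt}\left( 2n\pm (U^{\prime }+c)\right) .
\end{equation*}
Using $U^{\prime \prime }=-\rho $ and
$\rho ^{\prime }=(U^{\prime }+\eta )\rho $ we compute
\begin{equation}
\mathcal{L}\chi _{c}^{\pm }=\pm e^{\pm nt}(c-\eta )\rho .  \label{eqchi}
\end{equation}

First let $n\geq 2$, and put
$\chi =e^{-nt_{0}}\chi _{0}^{+}+e^{nt_{0}}\chi _{0}^{-}$. Since
$2n\geq \lambda $, (\ref{eqtails}) shows that both terms are positive and that
$\inf \chi >0$. By (\ref{eqchi}) and (\ref{eqcross}),
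\begin{equation*}
\mathcal{L}\chi =-2\eta \rho \sinh n(t-t_{0})\leq 0.
\end{equation*}
The quotient $h=y/\chi $ tends to $0$ at $\pm \infty $, and
$(\chi ^{2}h^{\prime })^{\prime }=-h\chi \mathcal{L}\chi \geq 0$ wherever
$h>0$. Hence $h\leq 0$. The same applies to $-h$, so $y=0$.

Now let $n=1$, and suppose $y\neq 0$. By (\ref{eqtails}), $\chi _{a}^{+}$ and
$\chi _{-a}^{-}$ are positive, and they decay at both ends together with their
derivatives. So
\begin{equation*}
\int_{\mathbb{R}}e^{t}(a-\eta )\rho y\,dt=\int_{\mathbb{R}}y\mathcal{L}\chi
_{a}^{+}dt=0,
\end{equation*}
and $y$ has a zero by (\ref{eqeta}). The zeros of $y$ are simple. There are
finitely many of them, since $\rho <1$ for large $|t|$. Let $t_{1}\leq t_{2}$
be the first and the last zero.

Choose the sign of $y$ so that $y>0$ on $(t_{2},\infty )$. By (\ref{eqchi})
and (\ref{eqeta}),
\begin{equation*}
y^{\prime }(t_{2})\chi _{a}^{-}(t_{2})=\int_{t_{2}}^{\infty }y\mathcal{L}\chi
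_{a}^{-}dt<0.
\end{equation*}
Hence $\chi _{a}^{-}(t_{2})<0$, that is,
\begin{equation}
U^{\prime }(t_{2})>2-a\geq 0.  \label{eqnorth}
\end{equation}

Next choose the sign of $y$ so that $y>0$ on $(-\infty ,t_{1})$. Let
$\kappa =\max \{2\gamma /a-1,0\}$. By (\ref{eqeta}), $a+\eta $ has the same
sign as $e^{2t}-\kappa $. Hence $\chi =\chi _{-a}^{+}+\kappa \chi _{-a}^{-}$
satisfies
\begin{equation*}
\mathcal{L}\chi =-e^{-t}(e^{2t}-\kappa )(a+\eta )\rho \leq 0,
\end{equation*}
with equality at no more than one point. Therefore
\begin{equation*}
-y^{\prime }(t_{1})\chi (t_{1})=\int_{-\infty }^{t_{1}}y\mathcal{L}\chi
\,dt<0,
\end{equation*}
and $\chi (t_{1})<0$. As $\chi _{-a}^{-}>0$, we get
$\chi _{-a}^{+}(t_{1})<0$, that is,
\begin{equation}
U^{\prime }(t_{1})<a-2\leq 0.  \label{eqsouth}
\end{equation}
Since $U^{\prime }$ is decreasing and $t_{1}\leq t_{2}$, the inequalities
(\ref{eqnorth}) and (\ref{eqsouth}) contradict each other. This proves the
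first assertion.

The axially symmetric solutions clearly form a closed set. Suppose that
solutions $(\alpha _{j},\gamma _{j},u_{j})$ with
$\partial _{\theta }u_{j}\not\equiv 0$ converge to an axially symmetric
solution $(\alpha ,\gamma ,u)$. The functions
$\varphi _{j}=\partial _{\theta }u_{j}/\Vert \partial _{\theta }u_{j}\Vert
_{L^{\infty }}$ satisfy
\begin{equation*}
\Delta _{S^{2}}\varphi _{j}+\alpha _{j}P_{j}\varphi _{j}=0,
\end{equation*}
where $P_{j}\rightarrow P$ uniformly. By elliptic estimates, a subsequence
converges uniformly to a function $\varphi \not\equiv 0$ with mean zero on
every parallel. Then $\int_{S^{2}}P\varphi \,d\mu =0$, so $\varphi $ solves
(\ref{eqlin}). This contradicts the first assertion, and so the set is also
open.
\end{proof}

\end{document}
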